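\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\bp}{{\bf p}}
\newcommand{\be}{{\bf e}}
\newcommand{\br}{{\bf r}}
\newcommand{\bZ}{{\bf Z}}
\newcommand{\wht}{\widehat}
\newcommand{\wtd}{\widetilde}
\newcommand{\cG}{{\cal G}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\med}{{\rm med}}
\newcommand{\mode}{{\rm mode}}
\newcommand{\wbox}{\hfill$\square$}

\begin{document}

\begin{center}
{\bf A SHORT PROOF OF THE OPTIMALITY OF SCAN-CUSUM}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider a normal sequence whose mean jumps at random times.
Chan (2023) bounded the probability that an algorithm locates a typical jump exactly,
and showed that the scan-CUSUM algorithm attains the bound.
We give a short proof of this result.
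Its starting point is that a short window can cross the scan threshold only if the
change-point divides it into two parts of comparable length.
On all such windows at once, an analysis of variance identity and the strong law of large
numbers show that the CUSUM estimate equals the maximum likelihood estimate with known means.
There is no need to localize the maximizer of the scan statistic,
to expand the CUSUM statistic, or to compute its covariances.
The same lemmas give zero error for the extended algorithm under a non-constant intensity.
The accompanying bounds for arbitrary algorithms all follow from one posterior formula.
\end{abstract}

\section{Introduction}

This paper is about the probability of locating a change-point exactly.
For a single change-point, Hinkley (1970) identified the limiting error of the maximum
likelihood estimator with the maximizer of a two-sided random walk,
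and Hinkley (1972) showed that the limit is the same when the parameters on the two sides
are estimated.
Cobb (1978) used the normalized likelihood as a conditional distribution of the location.
Fotopoulos, Jandhyala and Khapalova (2010) studied the computation of the limit law for
normal data.

Limit laws with several change-points were obtained by Yao and Au (1989) and
Bai and Perron (1998) for least squares, and by Cho and Kirch (2021) for moving sums.
Verzelen, Fromont, Lerasle and Reynaud-Bouret (2023) found the optimal rates of detection and
localization.
Pilliat, Carpentier and Verzelen (2020) analyzed a procedure that works from short windows to
long ones, by arguing deterministically on an event that controls all the local tests.

Chan (2023) obtained the optimal constant in a Bayesian model that includes the one of
Yao (1984).
The main result there, Theorem~2, is that the scan-CUSUM algorithm attains a universal upper
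bound on the no error probability.
The bound is part of Theorem~1,
and Theorems 3 and 4 determine when a non-constant intensity allows this probability to
tend to one.
We know of no other proof of these results.

\subsection{Contributions of this paper}

We reprove all four theorems, with their original numbering.
Chan's proof of Theorem~2 places the maximizer of the scan statistic within
$(\log T)^{1/4}$ of the change-point,
expands the CUSUM statistic uniformly over that range,
and treats the rest of the window by covariance calculations.
Theorem~4 requires a second round of estimates, for the squared statistic.

We replace these steps by two observations.
The first is that crossing the threshold already keeps the change-point away from the ends of
the window, so it does not matter which of the crossing windows is selected.
The second is that the profile likelihood ratio has an exact expression (\ref{key}) in three
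averages of the noise, from which both its limit and its exponential decay can be read off.
We also show that a change-point is not estimated again through a window that contains it but
just misses its first estimate, a case not discussed in the original proof.

Several ingredients are borrowed.
The identity behind (\ref{key}) compares two segmentations through their common refinement,
a standard device in least squares theory, see for example Bai and Perron (1998).
From Chan (2023) we keep the union bound for false alarms, detection by a centered window,
the comparison with an oracle, and the use of two neighboring intensities in
Theorems 3 and~4.
Beyond elementary probability we quote one result, the classical formula (\ref{SA}),
and only to write the optimal constant in closed form.

Two conditions that the original proofs use tacitly are stated here as (C1) and (C2).
Where we impose them, the conclusion is false without them.
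We do not revisit Chan's remark on the expected distance of scan-CUSUM,
or the procedure for multiple sequences.

\subsection{Layout of the paper}

Section 2 contains the model and the universal bounds.
Sections 3 and 4 state the results for constant and non-constant intensities.
Section 5 contains the proofs.
Two elementary lemmas are verified in Appendix A,
and Appendix B has the examples that call for (C1) and (C2).

\subsection{Notations}

The interval $(u,v)$ consists of the integers strictly between its endpoints $u$ and $v$,
and has length $v-u$.
We write $d(t,A)$ for the distance from $t$ to a set $A$,
and $\Phi$ for the standard normal distribution function.
If $\br \geq 0$ is a function on $\bZ$ with a finite positive sum,
then $\mode(\br)$ is its smallest maximizer and $\med(\br)$ is the smallest $u$ with
$\sum_{i \leq u} r(i) \geq \sum_{i>u} r(i)$.
Unspecified limits are as $T \rightarrow \infty$,
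and $O_p(1)$ means bounded in probability.

\section{The model and universal error bounds}

{\sc Change-point model}.
The intensities $a(1), \ldots, a(T-1)$ are i.i.d.\ from a distribution $G_q$ on $[0,1]$ with
mean $q=q_T \in (0,1)$.
The intensity is {\it constant} if $G_q$ is the point mass at $q$.
Given the intensities, the $Y(t)$ are independent Bernoulli($a(t)$) variables.
We observe $X(1), \ldots, X(T)$, where
$$X(t)=\mu(t)+\epsilon(t), \qquad \mu(t+1)=\mu(t)+Y(t) \Delta(t).
$$
Given $Y(t)=1$, the jump $\Delta(t)$ has a fixed distribution $F$ with $F(\{0\})=0$.
The jumps may be dependent.
The $\epsilon(t)$ are i.i.d.\ N(0,1), independent of the means and intensities.
A known noise level $\sigma_X \neq 1$ is handled by dividing $X(t)$, $\Delta(t)$ and the
constant $\Delta_0$ below by $\sigma_X$.

An algorithm computes a set $\wht{\btau}$ of estimates from the observations and the
intensities, possibly with independent randomization.

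\medskip
{\sc Definitions}.
\begin{enumerate}
\item The change-points $\tau_1 < \cdots < \tau_J$ are the $t$ with $Y(t)=1$.
With $\tau_0=0$ and $\tau_{J+1}=T$, put
$g_k=\min(\tau_k-\tau_{k-1},\tau_{k+1}-\tau_k)$.
Let $\kappa(\tau_k)$ be the number of estimates at distance less than $g_k/2$ from $\tau_k$.

\item Under $P$ we condition on $J \geq 1$ and draw $j$ uniformly from $\{1,\ldots,J\}$.
Write $\tau=\tau_j$, $g=g_j$ and $\Delta=\Delta(\tau)$.
An algorithm is judged by
\begin{align*}
\alpha_T & = P(\kappa(\tau) \neq 1), \qquad
\beta_T = P(\tau \in \wht{\btau}, \ \kappa(\tau)=1), \\
\gamma_T(\Delta_0) & = E \big( d(\tau,\wht{\btau}) \ \big| \ \kappa(\tau)=1,
\ |\Delta| \geq \Delta_0 \big).
\end{align*}

\item Given $\Delta$ and a sequence $\be=(e(k): k \in \bZ)$, define $\bp=(p(i): i \in \bZ)$ by
$$\log p(i) = -\Delta \sum_{k=1}^i e(k)-\tfrac{i \Delta^2}{2}, \qquad
\log p(-i) = \Delta \sum_{k=1-i}^0 e(k)-\tfrac{i \Delta^2}{2}
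$$
for $i \geq 0$.
When $e(k)=\epsilon(\tau+k)$, $p(i)$ is the likelihood ratio for moving the change-point from
$\tau$ to $\tau+i$, with the means on its two sides known.

\item Under $P_F$ let $\Delta \sim F$ and let the $e(k)$ be i.i.d.\ N(0,1), independent of
$\Delta$. Put
\begin{gather*}
\psi(\Delta) = \exp \Big( -2 \sum_{i=1}^{\infty} i^{-1}
\Phi(-\tfrac{\sqrt{i} |\Delta|}{2}) \Big), \qquad
\beta_{\rm upper} = E_F \psi(\Delta), \\
\gamma_{\rm lower}(\Delta_0) = E_F \big( |\med(\bp)| \ \big| \ |\Delta| \geq \Delta_0 \big).
\end{gather*}
Here $\Delta_0>0$ is any number with $P_F(|\Delta| \geq \Delta_0)>0$.
In terms of the overshoot function $\nu$, $\psi(\Delta)=\tfrac{1}{2} \Delta^2 \nu(\Delta)$.
\end{enumerate}

If $W_i$ are the partial sums of i.i.d.\ random variables, then by the formula of
Sparre Andersen,
\begin{equation} \label{SA}
\Pr(W_i \leq 0 \mbox{ for all } i \geq 1) =
\exp \Big( -\sum_{i=1}^{\infty} i^{-1} \Pr(W_i>0) \Big),
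\end{equation}
see Section XII.7 of Feller (1971) or Corollary 8.44 of Siegmund (1985).
Given $\Delta$, the two halves of $\log \bp$ are independent walks with
N($-\Delta^2/2,\Delta^2$) steps, so
\begin{equation} \label{psi}
P_F(\mode(\bp)=0 \mid \Delta) = \psi(\Delta).
\end{equation}

{\sc Conditions}.
\begin{enumerate}
\item[(C1)] The law of $\Delta$ under $P$ is $F$, or tends to $F$ in total variation.

\item[(C2)] Given $J$, the vector of successive levels $(\mu(\tau_1), \ldots, \mu(\tau_{J+1}))$
is independent of the change-points and intensities.
\end{enumerate}

{\sc Remarks}.
Both conditions hold in the hidden Markov model of Yao (1984), where the levels are i.i.d.
They also hold when $\mu(1)$ is fixed and the jumps are i.i.d., independent of the
change-points and intensities.
Chan (2023) uses (C1) in taking $\Delta(\tau) \sim F$,
and (C2) in asserting that no algorithm can beat the oracle.
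Condition (C1) is automatic if $Tq \rightarrow 0$ or $Tq \rightarrow \infty$, see Appendix A.

\begin{thm} \label{thm1}
Let the intensity be constant with $q \rightarrow 0$, and assume {\rm (C1)} and {\rm (C2)}.
Every algorithm has $\limsup \beta_T \leq \beta_{\rm upper}$.
Every algorithm with $\alpha_T \rightarrow 0$ has
$\liminf \gamma_T(\Delta_0) \geq \gamma_{\rm lower}(\Delta_0)$.
\end{thm}

\section{Optimality under a constant intensity}

{\sc Definitions}.
Fix $1 < \rho \leq 2$.
Let $\ell_b=\lceil \rho^b \rceil$, $S(t)=X(1)+\cdots+X(t)$ and
$$c=\sqrt{2 \log(T \log T)}.
$$
\begin{enumerate}
\item A {\it window} of scale $b \geq 0$ is an interval $I=(u,v)$ with $0 \leq u < v \leq T$
and $v-u=2 \ell_b \leq T-1$.
Its scan statistic is
$$Z(I) = \frac{S(u)+S(v)-2S(u+\ell_b)}{\sqrt{v-u}}.
$$
The window is {\it significant} if $|Z(I)| \geq c$.

\item For any interval $I=(u,v)$ and $t \in I$, the CUSUM statistic and profile likelihood are
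$$Z_I(t) = \sqrt{\tfrac{(v-t)(t-u)}{v-u}}
\Big( \tfrac{S(v)-S(t)}{v-t}-\tfrac{S(t)-S(u)}{t-u} \Big), \qquad
L_I(t) = \exp(\tfrac{1}{2} Z_I^2(t)).
$$
\end{enumerate}

{\sc Algorithm}.
Scan-CUSUM starts with no estimates and visits the scales in increasing order.
As long as there is a significant window of the current scale that contains no estimate,
it {\it selects} such a window $I$ with the largest $|Z(I)|$,
and adds a maximizer of $L_I(t)$ over $t \in I$ to the estimates.

\begin{thm} \label{thm2}
Let the intensity be constant with $q \log T \rightarrow 0$.
Then scan-CUSUM has $\alpha_T \rightarrow 0$ and $\beta_T = E \psi(\Delta)+o(1)$.
In particular, under {\rm (C1)},
$$\lim_{T \rightarrow \infty} \beta_T = \beta_{\rm upper}.
$$
\end{thm}

\section{Optimality under a non-constant intensity}

Let $a$ and $a'$ be independent with distribution $G_q$.
Whether zero error is attainable depends on
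$$V_q = \frac{1}{q} \int_0^1 [1-G_q(x)]^2 dx = \frac{E \min(a,a')}{q}.
$$

\begin{thm} \label{thm3}
Let $q \rightarrow 0$ and assume {\rm (C2)}.
If $\limsup V_q>0$, then $\beta_T \rightarrow 1$ fails for every algorithm.
\end{thm}

{\sc Algorithm}.
Extended scan-CUSUM differs from scan-CUSUM only in that it maximizes $a(t) L_I(t)$ over the
selected window.

\begin{thm} \label{thm4}
If $q \log T \rightarrow 0$ and $V_q \rightarrow 0$,
then extended scan-CUSUM has $\beta_T \rightarrow 1$.
\end{thm}

\section{Proofs}

Extend $\epsilon(t)$ and $a(t)$ to all $t \in \bZ$ by independent copies,
and from now on let $e(k)=\epsilon(\tau+k)$.

It is convenient to have a second way of sampling a change-point.
Under $Q$ we draw $\tau$ uniformly from $\{1,\ldots,T-1\}$ and condition on $Y(\tau)=1$.
Then $(\Delta,\be)$ has law $P_F$ for every $T$.
The intensities $a(\tau+i)$ are independent under $Q$,
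with law $q^{-1} x \, G_q(dx)$ for $i=0$ and law $G_q$ otherwise.
The next two lemmas are checked in Appendix A.

\begin{lem} \label{lem1}
{\rm (a)} For every event $A$, $P(A)^2 \leq 3Q(A)$ and $Q(A)^2 \leq 2P(A)$.

\noindent
{\rm (b)} For $x>0$, $Q(g \leq x) \leq 2x(q+\tfrac{1}{T-1})$.
\end{lem}

\begin{lem} \label{lem2}
Almost surely under $P_F$, $\bp$ is summable, its values are distinct,
and for all large $m$ and $n$ its restriction to $(-m,n)$ has the same mode and median as $\bp$.
\end{lem}

By Lemma \ref{lem1}(a), statements that hold with prob$\rightarrow 1$ are the same under $P$
and $Q$. In particular,
\begin{equation} \label{tight}
\mbox{any fixed, $P_F$-a.s.\ finite function of $(\Delta,\be)$ is $O_p(1)$.}
\end{equation}
By Lemma \ref{lem1}(b), $g \rightarrow \infty$ in probability if $q \rightarrow 0$,
and $g/\log T \rightarrow \infty$ in probability if $q \log T \rightarrow 0$.

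\subsection{Proof of Theorem \ref{thm1}}

Let $\cG$ be generated by everything available to the algorithm, together with $J$, $j$,
the levels, and all change-points except $\tau$.
Let $\pi$ be the conditional law of $\tau$ given $\cG$, under $P$.
Moving $\tau$ within $(\tau_{j-1},\tau_{j+1})$ leaves $J$ unchanged,
so it affects neither the chance of drawing $j$ nor, by (C2), the law of the levels.
By Bayes' rule, for $i \neq 0$ with $\tau+i$ in this interval,
\begin{equation} \label{post}
\frac{\pi(\tau+i)}{\pi(\tau)} = p(i) \, \frac{a(\tau+i)[1-a(\tau)]}{a(\tau)[1-a(\tau+i)]}.
\end{equation}
For a constant intensity the last factor is 1.
Since $g \rightarrow \infty$ in probability, Lemma~\ref{lem2} and (\ref{tight}) show that with
prob$\rightarrow 1$,
\begin{equation} \label{oracle}
\mode(\pi)=\tau+\mode(\bp), \qquad \med(\pi)=\tau+\med(\bp).
\end{equation}

{\sc The bound on $\beta_T$}.
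Let $M=\mode(\pi)$ and let $\wtd \tau$ be an estimate nearest to $M$
(or $M$ itself if there are no estimates).
If $\tau \in \wht{\btau}$, $\kappa(\tau)=1$ and $|M-\tau|<g/4$, then $\wtd \tau=\tau$.
As $\wtd \tau$ and $M$ are $\cG$-measurable,
$$\beta_T \leq E \pi(\wtd \tau)+o(1) \leq E \pi(M)+o(1) = P(M=\tau)+o(1).
$$
The right side tends to $\beta_{\rm upper}$ by (\ref{oracle}), (\ref{psi}) and (C1).

\medskip
{\sc The bound on $\gamma_T$}.
Now let $M=\med(\pi)$ and $D=|M-\tau|$, and fix $r>0$.
Let $\wtd \tau$ be the smallest estimate within $2r$ of $M$, or $M$ itself if there is none.
Then $U=|\wtd \tau-\tau|-D$ satisfies $|U| \leq 2r$,
and $E(U|\cG) \geq 0$ because a median minimizes the expected distance.
On $H=\{ \kappa(\tau)=1, \ D+2r<g/2 \}$,
$$d(\tau,\wht{\btau}) \geq U+D {\bf 1}_{\{ D \leq r \}}.
$$
Indeed an estimate within $2r$ of $M$ must be the one counted by $\kappa(\tau)$,
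and then $d(\tau,\wht{\btau})=U+D$.
If there is none, then $U=0$ and $d(\tau,\wht{\btau}) \geq 2r-D$.

The event $B=\{ |\Delta| \geq \Delta_0 \}$ is in $\cG$, and $P(H) \rightarrow 1$ because
$\alpha_T \rightarrow 0$. Hence
$$\gamma_T(\Delta_0) P(B) \geq E[d(\tau,\wht{\btau}) {\bf 1}_{B \cap H}]
\geq E[D {\bf 1}_{\{ D \leq r \}} {\bf 1}_B]-o(1).
$$
Let $T \rightarrow \infty$ using (\ref{oracle}) and (C1),
and then let $r \rightarrow \infty$ using monotone convergence. \wbox

\subsection{Proof of Theorem \ref{thm2}}

Let $\wht \tau_k$ be the estimate produced by the first selected window that contains $\tau_k$,
if there is such a window.
Call a pair of positive integers $(m,n)$ {\it balanced} if $\tfrac{1}{40} \leq m/n \leq 40$.
Let $R_{m,n}(i)$ be the ratio $L_{(-m,n)}(i)/L_{(-m,n)}(0)$ computed from the sequence
$\Delta {\bf 1}_{\{ k>0 \}}+e(k)$ in place of $X(k)$.
If $\tau$ is the only change-point in a window $I=(\tau-m,\tau+n)$, then
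\begin{equation} \label{R}
L_I(\tau+i)/L_I(\tau) = R_{m,n}(i), \qquad -m<i<n.
\end{equation}

We need three lemmas, which are proved in Sections 5.2.1--5.2.3.
Lemmas \ref{lem3} and \ref{lem5} hold for any $G_q$ and for both algorithms.

\begin{lem} \label{lem3}
Let $q \log T \rightarrow 0$ and $h=c^2/\Delta^2$.
With prob$\rightarrow 1$, $\wht \tau_j$ exists, and its window $(\tau-m,\tau+n)$ contains no
other change-point and satisfies $h/2 \leq m,n \leq 20h$.
\end{lem}

\begin{lem} \label{lem4}
There is a $P_F$-a.s.\ finite $K=K(\Delta,\be)$ such that for all balanced $(m,n)$ with
$m,n \geq K$,

\noindent
{\rm (a)} $\mode(\bp)$ is the only maximizer of $R_{m,n}$,

\noindent
{\rm (b)} $R_{m,n}(i) \leq K e^{-\Delta^2 |i|/100}$ for $-m<i<n$.
\end{lem}

\begin{lem} \label{lem5}
If $q \log T \rightarrow 0$ and $\wht \tau_j-\tau=O_p(1)$, then $\alpha_T \rightarrow 0$.
\end{lem}

{\sc Proof of Theorem \ref{thm2}}.
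By (\ref{tight}), $K=O_p(1)$ and $h \rightarrow \infty$ in probability.
So with prob$\rightarrow 1$ Lemma \ref{lem4} applies to the window in Lemma \ref{lem3},
and by (\ref{R}),
$$\wht \tau_j = \tau+\mode(\bp).
$$
Lemma \ref{lem5} now gives $\alpha_T \rightarrow 0$.
Thus with prob$\rightarrow 1$, $\wht \tau_j$ is the only estimate counted by $\kappa(\tau)$,
and by (\ref{psi}), $\beta_T = P(\mode(\bp)=0)+o(1) = E \psi(\Delta)+o(1)$. \wbox

\subsubsection{Proof of Lemma \ref{lem3}}

Let $N(I)$ be the scan statistic computed from $\epsilon$ in place of $X$.
It is standard normal and independent of $\tau$.
Adding up the contributions of the jumps in $I=(u,v)$,
\begin{equation} \label{tent}
Z(I) = N(I)+\sum_{k: \tau_k \in I} \Delta(\tau_k) \frac{\min(\tau_k-u,v-\tau_k)}{\sqrt{v-u}}.
\end{equation}
With prob$\rightarrow 1$,
\begin{align}
& \mbox{every significant window contains a change-point,} \label{E1} \\
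& |N(I)| \leq c/2 \mbox{ for every window $I$ with an endpoint within $c^3$ of $\tau$.}
\label{E2}
\end{align}
For (\ref{E1}), there are $O(T \log T)$ windows,
and each has $|N(I)| \geq c$ with probability at most $e^{-c^2/2}/c = 1/(cT \log T)$.
For (\ref{E2}), there are $O(c^3 \log T)$ windows,
and each fails with probability at most $2e^{-c^2/8} \leq 2T^{-1/4}$.
Since $\Delta$ and $1/\Delta$ are $O_p(1)$, we may also suppose that $1 \leq h \leq c^3/20$ and
$30h<g$.

As $\ell_{b+1} \leq 2 \ell_b$, there is a $b$ with $5h \leq \ell_b \leq 10h$.
The window $W=(\tau-\ell_b,\tau+\ell_b)$ is significant, because
$$|Z(W)| \geq |\Delta| \sqrt{\ell_b/2}-c/2 \geq c.
$$
So $W$ contains an estimate once scale $b$ is finished.
That estimate came from a selected window that meets $W$ and has length at most $20h$.
This window lies within $30h$ of $\tau$,
so the change-point that it contains by (\ref{E1}) is $\tau$.

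The first selected window $I=(\tau-m,\tau+n)$ containing $\tau$ therefore exists and has
$m+n \leq 20h<g$.
It contains no other change-point, and by (\ref{tent}) and (\ref{E2}),
$$c \leq |Z(I)| \leq c/2+|\Delta| \sqrt{\min(m,n)/2}.
$$
Hence $\min(m,n) \geq h/2$. \wbox

\subsubsection{Proof of Lemma \ref{lem4}}

The square $Z^2_{(u,v)}(t)$ is the drop in the residual sum of squares when observations
$u+1,\ldots,v$ are cut after $t$ and a mean is fitted to each part.
Cutting at both $0$ and $i$, where $0<i<n$, gives the same total drop in either order:
$$Z^2_{(-m,n)}(0)+Z^2_{(0,n)}(i) = Z^2_{(-m,n)}(i)+Z^2_{(-m,i)}(0).
$$
With $\bar e(u,v)$ the average of $e(u+1),\ldots,e(v)$, this reads
\begin{equation} \label{key}
\tfrac{2}{i} \log R_{m,n}(i) = (1-\tfrac{i}{n}) \big[ \bar e(i,n)-\bar e(0,i) \big]^2
-\tfrac{m}{m+i} \big[ \Delta+\bar e(0,i)-\bar e(-m,0) \big]^2.
\end{equation}
Almost surely, as $n \rightarrow \infty$,
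$$\bar e(0,n) \rightarrow 0, \qquad \bar e(-n,0) \rightarrow 0, \qquad
\max_{0<i<n} \sqrt{1-\tfrac{i}{n}} \, |\bar e(i,n)| \rightarrow 0.
$$
The first two limits are the strong law.
The third follows from the Borel--Cantelli lemma,
since $\sqrt{1-i/n} \, \bar e(i,n) \sim {\rm N}(0,1/n)$ and
$\sum_n n e^{-n \eta^2/2}<\infty$ for all $\eta>0$.

We use these limits in (\ref{key}) twice.
If $i$ is fixed and $m,n \rightarrow \infty$, the right side tends to
$-\Delta^2-2 \Delta \bar e(0,i)$, so
\begin{equation} \label{near}
R_{m,n}(i) \rightarrow p(i).
\end{equation}
If $i \rightarrow \infty$, then uniformly over $i<n \leq 40m$ the first term tends to 0,
the second square tends to $\Delta^2$, and $\tfrac{m}{m+i} \geq \tfrac{1}{41}$.
So there is a finite $i_0$ such that for all balanced $(m,n)$,
\begin{equation} \label{far}
R_{m,n}(i) \leq e^{-\Delta^2 |i|/100} \quad \mbox{when } |i| \geq i_0.
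\end{equation}
Reversing time, which replaces $\Delta$ by $-\Delta$ and $e(k)$ by $e(1-k)$,
gives (\ref{near}) and (\ref{far}) for negative $i$.

Take $i_0>|\mode(\bp)|$.
Since $R_{m,n}(0)=1$, (\ref{far}) confines the maximizers to the finite set $|i|<i_0$.
On this set $R_{m,n}$ converges to $\bp$, whose values are distinct.
Both (a) and (b) follow for $K$ large enough. \wbox

\subsubsection{Proof of Lemma \ref{lem5}}

Call an index $k \in \{1,\ldots,J\}$ {\it good} if $\wht \tau_k$ exists,
its error $d_k=|\wht \tau_k-\tau_k|$ satisfies
$$d_k<g_k/2, \qquad |\Delta(\tau_k)| \, d_k<c/6,
$$
and $|N(I)| \leq c/2$ for all windows $I$ with an endpoint within $d_k$ of $\tau_k$.
By (\ref{E2}) and $d_j=O_p(1)$, $j$ is good with prob$\rightarrow 1$.
As $j$ is uniform,
$$P(j<J \mbox{ and } j+1 \mbox{ is not good}) \leq P(j \mbox{ is not good}),
$$
and likewise for $j-1$.
So we may suppose that (\ref{E1}) holds and that all indices $k$ with $|k-j| \leq 1$ are good.
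Then $\kappa(\tau)$ counts $\wht \tau_j$, and does not count $\wht \tau_{j \pm 1}$.

Suppose that it also counts an estimate $s \neq \wht \tau_j$, produced by a window $I$.
If $\tau_k \in I$ and $|k-j| \leq 1$, then $\wht \tau_k \neq s$ was added before $I$ was
selected.
Hence $\wht \tau_k \notin I$, and $I$ has an endpoint within $d_k$ of $\tau_k$.
No other change-point lies in $I$.
For if $I$ extended from $s$ to $\tau_{j+2}$, it would contain both $\tau_{j+1}$ and
$\wht \tau_{j+1}$, and the same applies on the left.

Thus $I$ contains between one and three change-points $\tau_k$, each within $d_k$ of an endpoint.
By (\ref{tent}), $|Z(I)|<c/2+3(c/6)=c$, so $I$ could not have been selected.
Hence $\kappa(\tau)=1$. \wbox

\subsection{Proof of Theorem \ref{thm3}}

For $t \in (\tau_{j-1},\tau_{j+1})$ let $g(t)=\min(t-\tau_{j-1},\tau_{j+1}-t)$.
Call $t$ a {\it hit} if it is an estimate and no other estimate is at distance less than
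$g(t)/2$ from it.
The set of hits is $\cG$-measurable, and $\beta_T$ is the probability that $\tau$ is a hit.
If $g(t) \geq 3$ then $t$ and $t+1$ are not both hits. Hence by (\ref{post}),
\begin{align*}
2(1-\beta_T) & \geq E \sum_{t: g(t) \geq 3} \min(\pi(t),\pi(t+1))
= E \Big[ \min \Big( 1,\tfrac{\pi(\tau+1)}{\pi(\tau)} \Big) {\bf 1}_{\{ g \geq 3 \}} \Big] \\
& \geq E \big[ \min(1,p(1)) {\bf 1}_{\{ g \geq 3, \ a(\tau+1) \geq a(\tau) \}} \big].
\end{align*}
Suppose $\beta_T \rightarrow 1$.
Since $1/p(1)=O_p(1)$ and $P(g \geq 3) \rightarrow 1$,
the probability that $a(\tau+1) \geq a(\tau)$ tends to 0 under $P$, and so under $Q$.
But
$$Q(a(\tau+1) \geq a(\tau)) = q^{-1} E(a {\bf 1}_{\{ a \leq a' \}}) \geq V_q/2.
$$
Therefore $V_q \rightarrow 0$, contrary to assumption. \wbox

\subsection{Proof of Theorem \ref{thm4}}

For $i \neq 0$ let $w(i)=a(\tau+i)/a(\tau)$.
Then $E_Q w(i) \leq 1$ and $E_Q \min(1,w(i))=V_q$.
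As $w=\min(1,w) \max(1,w)$, the Cauchy--Schwarz inequality gives
$E_Q \sqrt{w(i)} \leq \sqrt{2V_q}$.
By Markov's inequality, for fixed $\eta>0$,
$$Q(w(i) \geq \eta e^{\eta |i|} \mbox{ for some } i \neq 0)
\leq \sqrt{2V_q/\eta} \, \sum_{i \neq 0} e^{-\eta |i|/2} \rightarrow 0.
$$
The law of $(K,\Delta)$ under $Q$ does not depend on $T$,
and $\eta \leq \min(1/K,\Delta^2/100)$ with probability close to 1 when $\eta$ is small.
So by Lemmas \ref{lem3} and \ref{lem4}(b), with prob$\rightarrow 1$ the window $I$ of
$\wht \tau_j$ satisfies
$$\frac{a(\tau+i) L_I(\tau+i)}{a(\tau) L_I(\tau)} = w(i) R_{m,n}(i)<1
\quad \mbox{for all } i \neq 0 \mbox{ with } \tau+i \in I.
$$
That is, $\wht \tau_j=\tau$.
By Lemma \ref{lem5}, $\alpha_T \rightarrow 0$, and hence $\beta_T \rightarrow 1$. \wbox

\appendix

\section{Proofs of Lemmas \ref{lem1} and \ref{lem2}}

{\sc Proof of Lemma \ref{lem1}}.
(a) Each change-point of a configuration has weight proportional to $1/J$ under $P$ and to 1
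under $Q$, so $dQ/dP=J/EJ$. Hence
\begin{equation} \label{moments}
\max(1,(T-1)q) \leq EJ \leq E(J^2)/EJ = E_Q J = 1+(T-2)q.
\end{equation}
By the Cauchy--Schwarz inequality, $Q(A)^2 \leq P(A) E(J^2)/(EJ)^2 \leq 2P(A)$, and
$$P(A)^2 \leq E(J {\bf 1}_A) E(1/J) \leq Q(A) (1+Tq) E(1/J).
$$
The right side is at most $3Q(A)$, because $E(1/J) \leq 1$ and,
for $J_0 \sim {\rm Binomial}(T-1,q)$,
$$E \tfrac{1}{J} \leq E \tfrac{2}{J+1} \leq E \tfrac{2}{J_0+1}
= \tfrac{2[1-(1-q)^T]}{Tq} \leq \tfrac{2}{Tq}.
$$

(b) Under $Q$, $\tau$ is within $x$ of 0 or $T$ with probability at most $2x/(T-1)$,
and each other location in $(0,T)$ is a change-point with probability $q$. \wbox

\medskip
If $Tq \rightarrow 0$ or $Tq \rightarrow \infty$,
then (\ref{moments}) shows that the variance of $J/EJ$ tends to 0.
The total variation distance between $P$ and $Q$ then tends to 0, which gives (C1).

\medskip
{\sc Proof of Lemma \ref{lem2}}.
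Condition on $\Delta$.
By the strong law $|i|^{-1} \log p(i) \rightarrow -\Delta^2/2$ as $|i| \rightarrow \infty$,
so $\bp$ is summable.
Its values are distinct because their log-ratios are non-degenerate normal variables.
This settles the mode.

For each $u$, almost surely $\sum_{i \leq u} p(i) \neq \sum_{i>u} p(i)$.
Indeed if $u \geq 0$, the left side is strictly monotone in $e(0)$ and the right side does not
involve $e(0)$.
If $u<0$, the same holds for $e(1)$ with the sides exchanged.
The inequalities at $u=\med(\bp)-1$ and $u=\med(\bp)$ that determine the median are thus
strict, and they persist when small enough tails are removed. \wbox

\section{The need for (C1) and (C2)}

In both examples the intensity is constant.

\medskip
{\sc Without (C1)}.
Choose $q$ so that $(1-q)^{T-2}=\tfrac{1}{2}$.
Let $\mu(1)=0$, and let all jumps equal 2 if $J=1$ and 1 otherwise.
Then $F$ is uniform on $\{1,2\}$ and (C2) holds,
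but $P(\Delta=2) \rightarrow \log 2>\tfrac{1}{2}$.
Since $\psi(2)>\psi(1)$, scan-CUSUM has
$\lim \beta_T = \lim E \psi(\Delta)>\beta_{\rm upper}$.
Both Theorem \ref{thm1} and the last assertion of Theorem \ref{thm2} fail.

\medskip
{\sc Without (C2)}.
Let all jumps equal 1, and let $\mu(1)=T \sum_t 2^t Y(t)$.
Unless $|\epsilon(1)| \geq T/2$,
the binary digits of the integer nearest to $X(1)/T$ reveal every change-point.
So $\beta_T \rightarrow 1$ is attainable although $V_q=1$ and $\beta_{\rm upper}<1$.
Theorems \ref{thm1} and \ref{thm3} fail.

\end{document}
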